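\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\wh{\widehat}
\def\pv#1{\ensuremath{{\bf#1}}}
\def\ov#1{\ensuremath{\overline{\bf#1}}}
\def\inv{^{-1}}
\def\p{\varphi}
\def\R{\mathscr R}
\def\L{\mathscr L}
\def\J{\mathscr J}
\def\malce{\mathbin{\hbox{\textcircled{\scriptsize m}}}}
\def\FP#1#2{\ensuremath{\wh{F_{\mathbf #1}}(#2)}}
\def\Ker{\mathrm{Ker}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title{Inevitable Graphs for Aperiodic-by-Group Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20M07}

\begin{document}
\begin{abstract}
We prove that $\pv A\ast\pv G$ is hyperdecidable and $\kappa$-reducible.
More generally, for a pseudovariety of groups \pv H, inevitability of
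arbitrary graphs is decidable for $\pv A\ast\pv H$ if and only if the
\pv H-kernel is computable. For pseudovarieties closed on the left under
Malcev product by \pv A and semidirect product by $p$-groups,
hyperdecidability is shown to be equivalent to decidability of pointlikes.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we decide which labelled graphs are inevitable for semidirect
products of aperiodic monoids with groups. We show that a solution to a system
of graph equations leaves behind a finite category, and that a solution can be
rebuilt from this category by closing one cycle at a time. Let us state the
results; the terminology is recalled in the next section.

Ash decided inevitability for the pseudovariety \pv G of finite
groups~\cite{Ash}. Almeida called a pseudovariety with this property
hyperdecidable, and used the notion to compute semidirect
products~\cite{Almeidahyp}. For the pseudovariety \pv A of aperiodic monoids,
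Henckell decided the graphs corresponding to pointlike sets and stable
pairs~\cite{Henckell,Henckellstable}. Henckell, Rhodes and Steinberg gave a
profinite treatment of stable pairs and added one further graph, that of
triples~\cite{HRS}. The product $\pv A\ast\pv G$, which lies halfway between
Krohn-Rhodes complexity zero and one, has decidable membership~\cite{RT} and
decidable pointlikes~\cite{PZ}. We treat all graphs for this product, and
determine exactly what is needed when \pv G is replaced by another
pseudovariety of groups.

\begin{Thm}\label{A}
The following are equivalent for a pseudovariety of groups \pv H:
\begin{enumerate}
\item $\pv A\ast\pv H$ is hyperdecidable;
\item $\pv A\ast\pv H$ has decidable stable pairs;
\item the \pv H-kernel of a finite monoid is computable.
\end{enumerate}
Moreover, if \pv H is $\kappa$-reducible, then so is $\pv A\ast\pv H$.
\end{Thm}

Notice that \pv H is not assumed to be hyperdecidable: however complicated the
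graph, the groups are consulted only about single cycles. Our method also gives
the next theorem, in which $\pv G_p$ denotes the pseudovariety of $p$-groups
and $\ov K$ that of monoids whose subgroups lie in \pv K.

\begin{Thm}\label{B}
Suppose that $\pv A\malce\pv V=\pv V=\pv G_p\ast\pv V$ for some prime $p$. Then
\pv V is hyperdecidable if and only if its pointlikes are decidable.
\end{Thm}

Together these show that $\ov K\ast\pv H$ is hyperdecidable whenever \pv K is a
decidable extension-closed pseudovariety of groups and the \pv H-kernel is
computable. Two degenerate members of this family are \pv A itself, for which
the result was announced by Rhodes (see~\cite{AS}), and the pseudovariety of
all finite monoids, about which Almeida asked in~\cite{Almeidahyp}. We do not
study the word problem for $\kappa$-terms, and so do not claim that
$\pv A\ast\pv G$ is tame. Nor do our results decide complexity one.

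Our starting point is the discontinuous homomorphism of~\cite{HRS}. The
categories we use are a many-object version of the $\L$-chains that describe
stable pairs in~\cite{Henckellstable,HRS}. The order in which we generate them
resembles the cycle contraction of Edmonds~\cite{Edmonds}. The description of
pointlikes that we need rests on the theorems of Henckell~\cite{Henckell} and
of van Gool and Steinberg~\cite{vGS}; for $\pv A\ast\pv H$ it is a form of a
theorem of Place and Zeitoun~\cite{PZ}.

We proceed as follows. After recalling inevitable graphs and kernels, we
compute pointlike sets together with the group values of their witnesses. Next
we introduce chain categories and prove the main lifting result. It is applied
first to $\pv A\ast\pv H$ and then to reducibility. The last section deals with
pseudovarieties whose stabilizers are idempotent.

\section{Inevitable graphs and kernels}
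All pseudovarieties are pseudovarieties of monoids, and maps act on the right.
Throughout, $X$ is a finite set, $M$ is a finite $X$-generated monoid and
$P(M)$ is its power monoid. We write $\wh{X^*}$ for the free profinite monoid
and $\FP V X$ for the free pro-\pv V monoid on $X$. The images of
$\gamma\in\wh{X^*}$ in $M$ and in $\FP V X$ are $[\gamma]_M$ and
$[\gamma]_{\pv V}$. Our general reference is~\cite{qtheor}.

Let $\Gamma$ be a finite directed graph, in which an edge $e$ goes from
$e\iota$ to $e\tau$. A \emph{labelling} of $\Gamma$ over $M$ assigns a subset
$x\ell\subseteq M$ to each vertex and edge $x$. A map $\delta$ from the
vertices and edges to a monoid \emph{commutes} if
$(e\iota\delta)(e\delta)=e\tau\delta$ for each edge $e$.

\begin{Def}[Inevitable labelling]
A labelling $\ell$ is \pv V-inevitable if, for each relational morphism
$\p:M\to N$ with $N\in\pv V$, there is a commuting map $\delta$ to $N$ with
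$x\ell\subseteq x\delta\p\inv$ for all $x$. The pseudovariety \pv V is
hyperdecidable if this property of $M$, $\Gamma$ and $\ell$ is decidable.
\end{Def}

This is the formulation of~\cite{HRS}; singleton labels give that
of~\cite{Almeidahyp}. A set $Z\subseteq M$ is \pv V-\emph{pointlike} if a single
vertex labelled by $Z$ is inevitable. If $Y\subseteq M$ and $N\leq M$ is a
submonoid, then $(Y,N)$ is a \pv V-\emph{stable pair} if a vertex labelled by
$Y$, with a loop labelled by $\{n\}$ for each $n\in N$, is inevitable.

For $\alpha\in\FP V X$, put
\[\alpha f=\{[\gamma]_M\mid \gamma\in\wh{X^*},\ [\gamma]_{\pv V}=\alpha\}.\]
We say that $\alpha$ \emph{lifts} $Z$ if $Z\subseteq\alpha f$. The pairs
$(Z,\alpha)$ such that $\alpha$ lifts $Z$ form a closed submonoid of
$P(M)\times\FP V X$. In particular, lifts can be multiplied and raised to
profinite powers. We use the following results, which are Theorem~2.6 and
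Lemma~4.4 of the arXiv version of~\cite{HRS}.

\begin{Thm}[Henckell, Rhodes and Steinberg]\label{hrs}
Let \pv V be a pseudovariety.
\begin{enumerate}
\item A labelling $\ell$ is \pv V-inevitable if and only if there is a
commuting map $\delta$ to $\FP V X$ such that $x\delta$ lifts $x\ell$ for all
$x$. In particular, a set is \pv V-pointlike if and only if it has a lift.
\item If $\pv A\malce\pv V=\pv V$, then $f:\FP V X\to P(M)$ is a monoid
homomorphism.
\end{enumerate}
\end{Thm}

If $\pv A\malce\pv V=\pv V$, then $\pv A\subseteq\pv V$, so $\alpha\beta=1$
implies $\alpha=\beta=1$ in $\FP V X$. Furthermore, $\FP V X$ is
\emph{equidivisible}~\cite{AC}: if $\alpha\beta=\alpha'\beta'$, then there is
$\eta$ such that either $\alpha=\alpha'\eta$ and $\beta'=\eta\beta$, or
$\alpha'=\alpha\eta$ and $\beta=\eta\beta'$.

Let \pv H be a pseudovariety of groups. The \pv H-\emph{kernel}
$\Ker_{\pv H}(M)$ consists of the elements related to $1$ under every
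relational morphism from $M$ to a group in \pv H. Theorem~\ref{hrs}(1), applied
to one loop at a vertex with empty label, gives
\begin{equation}\label{kernel}
\Ker_{\pv H}(M)=\{[\gamma]_M\mid\gamma\in\wh{X^*},\ [\gamma]_{\pv H}=1\}.
\end{equation}

\begin{Lemma}\label{closure}
If the \pv H-kernel is computable, then one can decide, given a regular
language $L\subseteq X^*$, whether $1$ lies in the closure of the image of $L$
in $\FP H X$.
\end{Lemma}
\begin{proof}
Let $N$ be the syntactic monoid of $L$ and $P$ the image of $L$ in $N$. The
closure of $L$ in $\wh{X^*}$ is the preimage of $P$. By \eqref{kernel} and
compactness, we need only check whether $P$ meets $\Ker_{\pv H}(N)$.
\end{proof}

\section{Pointlikes and their group values}\label{values}
In this section \pv K and \pv H are pseudovarieties of groups and
$\pv V=\ov K\ast\pv H$. The main case is that of trivial \pv K, when
$\ov K=\pv A$. Since $\ov K$ is local, the Derived Category Theorem gives
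$\pv V=\ov K\malce\pv H$ (see~\cite{Tilson,HMPR}). Hence
$\pv A\malce\pv V\subseteq(\pv A\malce\ov K)\malce\pv H=\pv V$, and the results
of the previous section apply.

Let $\pi:\FP V X\to\FP H X$ be the projection. We call $\alpha\pi$ the
\emph{value} of $\alpha$.

\begin{Lemma}\label{valueone}
A closed subgroup of $\FP V X$ whose elements have value $1$ is pro-\pv K. If
\pv K is trivial and $\alpha\pi=1$, then $\alpha^{\omega+1}=\alpha^{\omega}$.
\end{Lemma}
\begin{proof}
Each $X$-generated member of \pv V is a quotient of an $X$-generated submonoid
of a semidirect product $S\ast G$ with $S\in\ov K$ and $G\in\pv H$. Elements of
value $1$ map into $S\times\{1\}\cong S$. This proves the first statement. For
the second, apply the first to the closed subgroup generated by
$\alpha^{\omega+1}$.
\end{proof}

For a finite group $\mathcal G$, let $\mathcal G^{\pv K}$ be its least normal
subgroup with quotient in \pv K. The next theorem is from~\cite{vGS}; the case
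of trivial \pv K is due to Henckell~\cite{Henckell}.

\begin{Thm}[van Gool and Steinberg]\label{vgs}
Let $T$ be a finite monoid and $\mathcal Q$ a submonoid of $P(T)$ that contains
the singletons, is closed under taking subsets, and contains
$\bigcup\mathcal G^{\pv K}$ for each of its subgroups $\mathcal G$. Then every
$\ov K$-pointlike subset of $T$ belongs to $\mathcal Q$.
\end{Thm}

Given $\mathcal S\subseteq P(M)$, form the alphabet $Y=X\sqcup\mathcal S$.
Define continuous homomorphisms $\mu:\wh{Y^*}\to P(M)$ and
$\nu:\wh{Y^*}\to\FP H X$ by
\[x\mu=\{[x]_M\},\quad x\nu=x,\qquad S\mu=S,\quad S\nu=1
\qquad(x\in X,\ S\in\mathcal S).\]
Let $\mathcal N(\mathcal S)$ be the submonoid of $P(M)$ consisting of those $Z$
such that $Z\subseteq w\mu$ for some $w\in\wh{Y^*}$ with $w\nu=1$. Starting
from $\mathcal S_0=\emptyset$, put
\begin{equation}\label{iteration}
\mathcal S_{n+1}=\mathcal S_n\cup\Bigl\{\bigcup\mathcal G^{\pv K}\Bigm|
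\mathcal G\text{ a subgroup of }\mathcal N(\mathcal S_n)\Bigr\}.
\end{equation}
The sequence stabilizes. From now on $\mathcal S$ denotes its last term.

\begin{Prop}\label{pointed}
A set $Z\subseteq M$ has a lift of value $g$ if and only if there is
$w\in\wh{Y^*}$ with $Z\subseteq w\mu$ and $w\nu=g$.
\end{Prop}
\begin{proof}
Suppose that each $S\in\mathcal S_n$ has a lift of value $1$. Substituting
these lifts in a pseudoword $w$ over $X\sqcup\mathcal S_n$ yields a lift of
$w\mu$ of value $w\nu$. So for sufficiency it is enough to show, by induction,
that each member of $\mathcal S_{n+1}$ also has a lift of value $1$.

Let $\mathcal G$ be a subgroup of $\mathcal N(\mathcal S_n)$. The pairs
$(Z,\alpha)$ such that $Z\in\mathcal G$, $\alpha$ lifts $Z$ and $\alpha\pi=1$
form a closed subsemigroup of $\mathcal G\times\FP V X$ projecting onto
$\mathcal G$. A maximal subgroup of its minimal ideal still projects onto
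$\mathcal G$. The image of this subgroup in $\FP V X$ is pro-\pv K by
Lemma~\ref{valueone}; let $e$ be its identity. The first coordinates of those
of its elements whose second coordinate is $e$ form a normal subgroup of
$\mathcal G$ with quotient in \pv K. Thus $e$ lifts every member of
$\mathcal G^{\pv K}$, and hence lifts their union.

For the converse, let $\alpha$ have value $g$; we may take $Z=\alpha f$. If
$\alpha=1$, then $Z=\{1\}$ and the empty word will do, so assume
$\alpha\neq1$. By compactness, it suffices to find, for each sufficiently large
$X$-generated $G\in\pv H$, a word $w\in Y^*$ with $Z\subseteq w\mu$ and
$[w\nu]_G=[g]_G$. For each of the finitely many sets
$Z'\notin\mathcal N(\mathcal S)$, the compact set $Z'\mu\inv\nu$ misses $1$. We
may therefore take $G$ so large that
\begin{equation}\label{largeG}
[w\nu]_G=1\quad\text{implies}\quad w\mu\in\mathcal N(\mathcal S).
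\end{equation}

Make $(G\times M\times G)\cup\{0,1\}$ a monoid with zero $0$ and identity $1$,
where $(h,m,h')(k,m',k')$ is $(h,mm',k')$ if $h'=k$ and is $0$ otherwise. Let
$T$ be the submonoid generated by the alphabet $G\times X$ via
$(h,x)\mapsto(h,[x]_M,h[x]_G)$. For $u\in X^+$, let
$\widetilde u\in(G\times X)^+$ be the path read by $u$ from $1$ in the Cayley
graph of $G$. Then $[\widetilde u]_T=(1,[u]_M,[u]_G)$.

We claim that $\{1\}\times Z\times\{[g]_G\}$ is $\ov K$-pointlike in $T$. Let
$N\in\ov K$ be generated by $G\times X$. Send $x\in X$ to
$(h\mapsto[(h,x)]_N,\ [x]_G)$ in the wreath product $N\wr G\in\pv V$. The image
of $u$ then determines $[\widetilde u]_N$ and $[u]_G$. For each $m\in Z$,
choose $u_m\in X^+$ with $[u_m]_M=m$ and with the same image as $\alpha$ in
$N\wr G$. The words $\widetilde u_m$ are all equal in $N$, and
$[\widetilde u_m]_T=(1,m,[g]_G)$. Every relational morphism from $T$ to a
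member of $\ov K$ contains the relation
$\{([v]_T,[v]_N)\mid v\in(G\times X)^*\}$ for some such $N$, so the claim
follows.

Let $\mathcal Q$ consist of the subsets of $T$ that are contained in $\{0\}$,
in $\{1\}$, or in a set $\{h\}\times w\mu\times\{h[w\nu]_G\}$ with $h\in G$ and
$w\in Y^*$. This is a submonoid of $P(T)$ containing the singletons and closed
under subsets. The members of a non-trivial subgroup of $\mathcal Q$ have the
form $\{h\}\times Z'\times\{h\}$ for one fixed $h$. By \eqref{largeG}, the sets
$Z'$ form a subgroup $\mathcal G$ of $\mathcal N(\mathcal S)$. Since
$\bigcup\mathcal G^{\pv K}$ is a letter of $Y$ with trivial image under $\nu$,
the last hypothesis of Theorem~\ref{vgs} holds. Hence
$\{1\}\times Z\times\{[g]_G\}\in\mathcal Q$, which provides the required word.
\end{proof}

\begin{Def}[Null sequence]
A sequence $Z_1,\ldots,Z_k$ of subsets of $M$ is null if there are lifts
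$\alpha_i$ of the $Z_i$ such that $\alpha_1\cdots\alpha_k$ has value $1$.
\end{Def}

\begin{Cor}\label{null}
If \pv K is decidable and the \pv H-kernel is computable, then it is decidable
whether a set is $(\ov K\ast\pv H)$-pointlike and whether a sequence is null.
\end{Cor}
\begin{proof}
Given $\mathcal S_n$ and $Z$, let $L_Z\subseteq X^*$ be obtained from the
regular language of all words $w$ over $X\sqcup\mathcal S_n$ with
$Z\subseteq w\mu$ by erasing the letters of $\mathcal S_n$. Then
$Z\in\mathcal N(\mathcal S_n)$ if and only if $1$ is in the closure of the
image of $L_Z$ in $\FP H X$. So Lemma~\ref{closure} allows us to carry out
\eqref{iteration} and compute $\mathcal S$.

At the last stage, Proposition~\ref{pointed} says that this closure is the set
of values of lifts of $Z$. Thus $Z$ is pointlike if and only if
$L_Z\neq\emptyset$. Also, $Z_1,\ldots,Z_k$ is null if and only if $1$ is in the
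closure of the image of $L_{Z_1}\cdots L_{Z_k}$, and Lemma~\ref{closure}
applies again.
\end{proof}

\section{Chain categories}
In this section \pv V is any pseudovariety with $\pv A\malce\pv V=\pv V$. Fix a
labelling $\ell$ of a graph $\Gamma$ over $M$, and let $O$ consist of the
vertices of $\Gamma$ and a new object $o$. We view $O\times P(M)\times O$ as a
category on $O$, with composition $(u,Y,v)(v,Z,w)=(u,YZ,w)$. The middle entry
of an arrow is its \emph{label}, and a lift of an arrow means a lift of its
label. For arrows $c,d$ of a category $C$, write $c\leq_{\L}d$ if $c=td$ for
some arrow $t$ of $C$.

\begin{Def}[Chain category]
A chain category for $\ell$ is a subcategory $C$ of $O\times P(M)\times O$,
with object set $O$, such that:
\begin{enumerate}
\item any two arrows with the same target are $\leq_{\L}$-comparable in $C$;
\item the only arrow with target $o$ is the identity;
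\item for each edge $e$ of $\Gamma$, there is an arrow $(e\iota,Z,e\tau)$ with
$e\ell\subseteq Z$;
\item for each vertex $v$ of $\Gamma$, there is an arrow $(o,Z,v)$ with
$v\ell\subseteq Z$.
\end{enumerate}
\end{Def}

A \emph{simple cycle} of $C$ is a closed path $c_1,\ldots,c_k$, with $k\geq 1$,
whose arrows have distinct targets.

\subsection{The category of a solution}
Here the homomorphism $f$ does the work, as it does for stable pairs
in~\cite{HRS}.

\begin{Prop}\label{nec}
If $\ell$ is \pv V-inevitable, then there are a chain category $C$ for $\ell$
and elements $u_v\in\FP V X$, for $v\in O$, such that each arrow $(v,Z,w)$ of
$C$ has the form $(v,\alpha f,w)$ with $u_v\alpha=u_w$.
\end{Prop}
\begin{proof}
Take $\delta$ as in Theorem~\ref{hrs}(1). Put $u_o=1$, and $u_v=v\delta$ for
$v\neq o$. Let $\mathcal C$ be the category on $O$ whose arrows are $(o,1,o)$
and the triples $(v,\alpha,w)$ with $w\neq o$ and $u_v\alpha=u_w$.

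Consider arrows $(v,\alpha,w)$ and $(v',\alpha',w)$ with $w\neq o$. By
equidivisibility and symmetry, we may assume that $u_v=u_{v'}\eta$ and
$\alpha'=\eta\alpha$. If $v\neq o$, then
$(v',\alpha',w)=(v',\eta,v)(v,\alpha,w)$. If $v=o$, then $u_{v'}=\eta=1$, and
$(o,\alpha,w)=(o,1,v')(v',\alpha',w)$. So arrows of $\mathcal C$ with the same
target are comparable.

By Theorem~\ref{hrs}(2), $(v,\alpha,w)\mapsto(v,\alpha f,w)$ is a functor, and
it is the identity on objects. Its image $C$ is therefore a subcategory
satisfying (1) and (2). The images of $(e\iota,e\delta,e\tau)$ and $(o,u_v,v)$
give (3) and (4).
\end{proof}

\subsection{Generating a chain category}
Let $C$ be a chain category. We regard a set $\Delta$ of arrows as a graph on
$O$ and write $\langle\Delta\rangle$ for the subcategory it generates. A
\emph{component} of $\Delta$ is the vertex set of a strongly connected
component. An arrow \emph{enters} a component if the component contains its
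target but not its source. A component entered by no arrow of $\Delta$ is
\emph{initial}.

\begin{Lemma}\label{greedy}
There are sets $\emptyset=\Delta_0\subset\cdots\subset\Delta_n$ with
$\langle\Delta_n\rangle=C$ such that, for $i<n$, one has
$\Delta_{i+1}=\Delta_i\cup\{g\}$, where:
\begin{enumerate}
\item $g\notin\langle\Delta_i\rangle$, and the target of $g$ is in an initial
component of $\Delta_i$;
\item $g\leq_{\L}d$ for each $d\in\langle\Delta_i\rangle$ with the same target
as $g$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We maintain the following property: if $c\notin\langle\Delta_i\rangle$, then
$c\leq_{\L}d$ for each $d\in\Delta_i$ with the same target as $c$. The same
then holds for each $d\in\langle\Delta_i\rangle$, by induction on the length of
a path representing $d$. Indeed, this is clear for identities. If $d=d'd''$
with $d''\in\Delta_i$, then $c=td''$, where necessarily
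$t\notin\langle\Delta_i\rangle$. So $t\leq_{\L}d'$ by induction, whence
$c\leq_{\L}d$.

Suppose that some arrow $c$ is not in $\langle\Delta_i\rangle$. There is a path
$d$ in $\Delta_i$ from a vertex $w$ of an initial component to the target of
$c$. Writing $c=td$, we obtain an arrow $t\notin\langle\Delta_i\rangle$ with
target $w$. Among all such arrows with target $w$, choose $g$ greatest for the
total preorder $\leq_{\L}$. Then (1) and (2) hold, and the property passes to
$\Delta_{i+1}$. The process stops because $C$ is finite.
\end{proof}

The graphs $\Delta_i$ have a simple shape.

\begin{Lemma}\label{forest}
Each component $S$ of $\Delta_i$ is entered by at most one arrow $h$ of
$\Delta_i$. This arrow satisfies $h\leq_{\L}d$ for each
$d\in\langle\Delta_i\rangle$ that starts in $S$ and has the same target as $h$.
When the next arrow $g$ is added, one of the following occurs:
\begin{enumerate}
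\item[(a)] the components do not change, and $g$ joins two different ones;
\item[(b)] distinct components $S_1,\ldots,S_k$, with $k\geq1$, merge into one,
and the others do not change. Here $S_1$ is initial, $g$ goes from $S_k$ to
$S_1$, and for $j\geq 2$ the arrow entering $S_j$ starts in $S_{j-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on $i$. The first assertion says that the components of
$\Delta_i$ form a forest, directed away from the initial components. Let $S_1$
be the initial component containing the target of $g$.

If the source of $g$ is not reachable from $S_1$, then (a) holds. In this case
$g$ becomes the only arrow entering $S_1$, and it has the required property by
Lemma~\ref{greedy}(2). Otherwise there is a unique path $S_1,\ldots,S_k$ in the
forest to the component containing the source of $g$. Exactly these components
merge, and the new component is initial. In both cases, the other components
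keep their entering arrows and the arrows inside them.
\end{proof}

\subsection{Lifting a chain category}
We now isolate what is needed to get past case (b).

\begin{Def}[Closing cycle]
A simple cycle $c_1,\ldots,c_k$ of $C$ closes if the following holds. Whenever
$e_1,\ldots,e_k\in\FP V X$ are idempotents, and each $e_j$ lifts a loop $d_j$
of $C$ with $c_jd_j=c_j$, there are lifts $\alpha_j$ of the $c_j$ such that
$\theta=\alpha_1e_1\cdots\alpha_ke_k$ satisfies
$\theta^{\omega+1}=\theta^{\omega}$.
\end{Def}

\begin{Prop}\label{suff}
Let $C$ be a chain category for $\ell$ in which every arrow has a lift and
every simple cycle closes. Then $\ell$ is \pv V-inevitable.
\end{Prop}
\begin{proof}
Take the sets $\Delta_i$ of Lemma~\ref{greedy}. A \emph{solution} for
$\Delta_i$ on $S\subseteq O$ is a family $(z_v)_{v\in S}$ in $\FP V X$ such
that each arrow $v\to w$ of $\Delta_i$ with $v,w\in S$ has a lift $y$ with
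$z_vy=z_w$. The same is then true of each path of $\Delta_i$ that stays in $S$.
A solution remains one when all its entries are multiplied on the left by a
fixed element. It is \emph{based at} $b\in S$ if $z_b$ is an idempotent that
lifts a loop at $b$ belonging to $\langle\Delta_i\rangle$. Replacing the loop
by a power, we may always take it to be idempotent.

If a component has a solution based at $b$, then it has one based at any other
of its vertices $b'$. Indeed, let $z_b$ lift the loop $d$. Choose paths
$p:b\to b'$ and $q:b'\to b$, with lifts $y,y'$ such that $z_by=z_{b'}$ and
$z_{b'}y'=z_b$. The solution $(y'z_v)$ has entry $y'z_by$ at $b'$. This lifts
$qdp$, and it is idempotent since $z_byy'=z_b=z_b^2$.

We claim that every component of every $\Delta_i$ has a based solution. For
$\Delta_0$, take $z_v=1$. In case (a) of Lemma~\ref{forest} nothing changes, so
consider case (b). Put $g_1=g$, and for $j\geq2$ let $g_j$ be the arrow
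entering $S_j$. Write $g_j:x_{j-1}\to w_j$, where $x_j,w_j\in S_j$ and
$x_0=x_k$. Choose a solution $(z^j_v)$ on $S_j$ based at $x_j$, so that
$e_j=z^j_{x_j}$ lifts an idempotent loop $d_j\in\langle\Delta_i\rangle$. Choose
paths $p_j:x_j\to w_j$ and $q_j:w_j\to x_j$ in $S_j$, with lifts $y_j$ and
$y_j'$ such that
\[e_jy_j=z^j_{w_j},\qquad z^j_{w_j}y_j'=e_j.\]
By Lemmas~\ref{greedy}(2) and~\ref{forest}, $g_j=t_jd_jp_j$ for some arrow
$t_j$. Setting $c_j=t_jd_j$, we have
\[c_j:x_{j-1}\to x_j,\qquad c_jd_j=c_j,\qquad g_j=c_jp_j.\]
Thus $c_1,\ldots,c_k$ is a simple cycle of $C$. As it closes, there are lifts
$\alpha_j$ of the $c_j$ such that, with $\beta_j=\alpha_je_j$ and
$\theta=\beta_1\cdots\beta_k$, we have $\theta^{\omega+1}=\theta^{\omega}$.
Define
\[z_v=\theta^{\omega}\beta_1\cdots\beta_{j-1}\alpha_jz^j_v\qquad(v\in S_j).\]

This is a solution on each $S_j$. The only other arrows of $\Delta_{i+1}$
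inside the merged component are $g_1,\ldots,g_k$. We have
$z_{x_j}=\theta^{\omega}\beta_1\cdots\beta_j$ for $1\leq j\leq k$. The formula
also holds for $j=0$, because
$z_{x_0}=z_{x_k}=\theta^{\omega+1}=\theta^{\omega}$. Now $\beta_jy_j$ lifts
$c_jd_jp_j=g_j$, and
\[z_{x_{j-1}}\beta_jy_j
=\theta^{\omega}\beta_1\cdots\beta_{j-1}\alpha_jz^j_{w_j}=z_{w_j}.\]
So we have a solution on the merged component. Moreover,
$\beta_j=\beta_jy_jy_j'$ lifts $g_jq_j$. Hence $z_{x_0}=\theta^{\omega}$ lifts
the loop $(g_1q_1\cdots g_kq_k)^{\omega}$ of $\langle\Delta_{i+1}\rangle$, and
the solution is based at $x_0$. The claim is proved.

It remains to assemble a solution for $\Delta_n$ on all of $O$. We descend the
forest of components. On each initial component take any solution; on $\{o\}$,
which is initial and carries no arrow of $\Delta_n$, take $z_o=1$. Suppose that
$h:v\to w$ enters a component $S$ and that $z_v$ has been defined. Let $(z'_x)$
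be a solution on $S$ based at $w$, with $z'_w$ lifting the loop $d$. By
Lemma~\ref{forest}, $h=td$ for some arrow $t$. Let $\alpha$ lift $t$, and put
$z_x=z_v\alpha z'_x$ for $x\in S$. Then $\alpha z'_w$ lifts $h$ and carries
$z_v$ to $z_w$, as required.

Since $\Delta_n$ generates $C$, every arrow $v\to w$ of $C$ now has a lift $y$
with $z_vy=z_w$. In particular, each edge $e$ of $\Gamma$ has a lift $e\delta$
of $e\ell$ carrying $z_{e\iota}$ to $z_{e\tau}$. As $z_o=1$, the element
$v\delta=z_v$ lifts $v\ell$ for each vertex $v$. Theorem~\ref{hrs}(1) completes
the proof.
\end{proof}

\section{$(\pv A\ast\pv H)$-inevitable graphs}
We return to $\pv V=\pv A\ast\pv H$. A cycle is called null if its sequence of
labels is null.

\begin{Thm}\label{main}
A labelling $\ell$ is $(\pv A\ast\pv H)$-inevitable if and only if it has a
chain category in which every label is $(\pv A\ast\pv H)$-pointlike and every
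simple cycle is null.
\end{Thm}
\begin{proof}
Suppose that $C$ is such a category, and consider a simple cycle
$c_1,\ldots,c_k$. Choose lifts $\alpha_j$ whose product has value $1$.
Idempotents have value $1$, so $\theta=\alpha_1e_1\cdots\alpha_ke_k$ has value
$1$ for all idempotents $e_j$. By Lemma~\ref{valueone}, the cycle closes. Hence
Proposition~\ref{suff} applies.

Conversely, let $C$ be given by Proposition~\ref{nec}. Its labels have lifts. A
cycle starting at $v$ has lifts $\alpha_1,\ldots,\alpha_k$ with
$u_v\alpha_1\cdots\alpha_k=u_v$. Applying $\pi$ and cancelling in the group
$\FP H X$ shows that the cycle is null.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{A}]
Assume (3). There are finitely many subcategories of $O\times P(M)\times O$,
each with finitely many simple cycles. By Corollary~\ref{null}, we can test
each of them for the conditions of Theorem~\ref{main}. This gives (1), of which
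(2) is a special case.

To deduce (3) from (2), we show that $m\in\Ker_{\pv H}(M)$ if and only if
$(\{m^{\omega}\},\langle m\rangle)$ is a stable pair. If $m$ is in the kernel,
then by \eqref{kernel} the set $\{m\}$ has a lift $\alpha$ of value $1$. Then
$\alpha^{\omega}$ lifts $\{m^{\omega}\}$, and it is fixed by the lift
$\alpha^r$ of $\{m^r\}$ by Lemma~\ref{valueone}. Conversely, if the pair is
stable, then $\beta\alpha=\beta$ for some $\beta$ and some lift $\alpha$ of
$\{m\}$. So $\alpha$ has value $1$, and $m$ is in the kernel.
\end{proof}

The kernel is computable for \pv G~\cite{Ash}, for $\pv G_p$~\cite{RZ}, for the
pseudovariety \pv{Ab} of abelian groups~\cite{Delgado}, and for the
pseudovariety $\pv G_{\mathrm{nil}}$ of nilpotent groups~\cite{ASS}. This
yields the first of the following corollaries.

\begin{Cor}
The pseudovarieties $\pv A\ast\pv G$, $\pv A\ast\pv G_p$, $\pv A\ast\pv{Ab}$
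and $\pv A\ast\pv G_{\mathrm{nil}}$ are hyperdecidable.
\end{Cor}

If \pv U is local, then $M\in\pv U\ast\pv W$ if and only if, for each maximal
\pv W-stable pair $(Y,N)$ of $M$, the transformation monoid induced by $N$ on
$Y$ lies in \pv U~\cite[Section~2]{HRS}. Hence we also obtain:

\begin{Cor}
If \pv U is a decidable local pseudovariety and the \pv H-kernel is computable,
then $\pv U\ast\pv A\ast\pv H$ is decidable. For instance,
$\pv G\ast\pv A\ast\pv G$ is decidable.
\end{Cor}

\section{Reducibility}
The solutions built in Proposition~\ref{suff} are quite explicit, and we now
exploit this. The \emph{$\kappa$-terms} are the elements of the least submonoid
of $\wh{X^*}$ that contains $X$ and is closed under
$\gamma\mapsto\gamma^{\omega-1}=\lim\gamma^{r!-1}$. A pseudovariety \pv V is
\emph{$\kappa$-reducible}~\cite{AS} if, for all $X$, $M$ and $\Gamma$, each map
from $\Gamma$ to $\wh{X^*}$ that commutes modulo \pv V can be replaced by a map
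to $\kappa$-terms that commutes modulo \pv V and has the same images in $M$.
For \pv A, reducibility of the pointlike and idempotent pointlike problems was
proved in~\cite{ACZ}.

Say that $\alpha\in\FP V X$ \emph{$\kappa$-lifts} $Z$ if, for each $m\in Z$,
there is a $\kappa$-term $t$ with $[t]_M=m$ and $[t]_{\pv V}=\alpha$. A product
of $\kappa$-lifts is clearly a $\kappa$-lift of the product. A pumping argument
handles powers.

\begin{Lemma}\label{pump}
If $\alpha$ $\kappa$-lifts $Z$, then $\alpha^{\omega-1}$ $\kappa$-lifts
$Z^{\omega-1}$.
\end{Lemma}
\begin{proof}
Choose $n>|M|$ such that $Z^n=Z^{\omega-1}$ and $|M|!$ divides $n+1$. Let
$m=m_1\cdots m_n$ with each $m_i\in Z$, and choose $\kappa$-terms $t_i$ mapping
to $m_i$ and to $\alpha$. There are $0\leq i<j\leq|M|$ with
$m_1\cdots m_i=m_1\cdots m_j$. Put $k=(n+1)/(j-i)$. The $\kappa$-term
\[t_1\cdots t_j\bigl((t_{i+1}\cdots t_j)^{\omega-1}\bigr)^kt_{j+1}\cdots t_n\]
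maps to $m$ in $M$, and to $\alpha^{\omega+n-(n+1)}=\alpha^{\omega-1}$ in
$\FP V X$.
\end{proof}

\begin{Thm}\label{red}
If \pv H is $\kappa$-reducible, then so is $\pv A\ast\pv H$.
\end{Thm}
\begin{proof}
We use the notation of Section~\ref{values}, with \pv K trivial. Each
$S\in\mathcal S$ is the union of a subgroup of $P(M)$, and so is idempotent.

Let $Y=X\sqcup\mathcal S_n$, and suppose that $w_1,\ldots,w_k\in\wh{Y^*}$
satisfy $(w_1\cdots w_k)\nu=1$. We first observe that the $w_i$ can be replaced
by $\kappa$-terms over $Y$ without changing the $w_i\mu$ or this equality.
Indeed, substituting $S^{\omega}$ for each letter $S\in\mathcal S_n$ does not
change the $w_i\mu$, and it makes $w_1\cdots w_k$ equal to $1$ in $\FP H Y$.
Now apply the reducibility of \pv H to a cycle with edges $w_1,\ldots,w_k$ and
to the $Y$-generated monoid $\wh{Y^*}\mu$.

Next we show, by induction on $n$, that each member of $\mathcal S_n$ has a
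$\kappa$-lift of value $1$. Assume this for $n$. By Lemma~\ref{pump},
substituting these lifts in a $\kappa$-term $w$ over $Y$ gives a $\kappa$-lift
of $w\mu$ of value $w\nu$. Let $\mathcal G=\{Z_0,\ldots,Z_r\}$ be a subgroup of
$\mathcal N(\mathcal S_n)$ with identity $Z_0$. By the observation, each $Z_i$
has a $\kappa$-lift $\alpha_i$ of value $1$. Put
\[e_0=\alpha_0^{\omega},\qquad
e_i=(e_{i-1}\alpha_ie_{i-1})^{\omega}\quad(1\leq i\leq r).\]
Each $e_i$ $\kappa$-lifts $Z_0$. Lemma~\ref{valueone} gives
$e_i\alpha_ie_i=e_i$. Since $e_re_i=e_r=e_ie_r$, it follows that
$e_r\alpha_ie_r=e_r$. Thus $e_r$ $\kappa$-lifts $Z_0Z_iZ_0=Z_i$ for every $i$,
and hence $\kappa$-lifts $\bigcup\mathcal G$. This completes the induction.

Proposition~\ref{pointed} now shows that every pointlike set has a
$\kappa$-lift, because each element of $\wh{Y^*}\mu$ is the image of a word.
Together with the observation, it also shows that every null sequence has
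$\kappa$-lifts whose product has value $1$.

Finally, consider a map from $\Gamma$ to $\wh{X^*}$ that commutes modulo
$\pv A\ast\pv H$. Its image in $M$ is an inevitable labelling by singletons, so
it has a chain category as in Theorem~\ref{main}. All arrows have
$\kappa$-lifts, and all simple cycles close by means of $\kappa$-lifts. The
proof of Proposition~\ref{suff} forms new lifts only by taking products and
$\omega$-powers. By Lemma~\ref{pump}, it therefore produces a commuting map
consisting of $\kappa$-lifts of the labels. Choosing a $\kappa$-term for each
label gives what is required.
\end{proof}

This finishes the proof of Theorem~\ref{A}. Ash's theorem says that \pv G is
$\kappa$-reducible~\cite{Ash,AS}, and so we have:

\begin{Cor}
The pseudovariety $\pv A\ast\pv G$ is $\kappa$-reducible.
\end{Cor}

\section{Idempotent stabilizers}
Assume now that $\pv A\malce\pv V=\pv V=\pv G_p\ast\pv V$. In this setting no
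group values are needed, because of the next lemma. For free profinite monoids
it is known~\cite{RS}, and the idea of obtaining idempotent stabilizers by
counting modulo an integer goes back to~\cite{LPW}.

\begin{Lemma}\label{idem}
If $\alpha\theta=\alpha$ in $\FP V X$, then $\theta$ is idempotent.
\end{Lemma}
\begin{proof}
Let $N\in\pv V$ be $X$-generated and put $s=[\theta]_N$. We must show that
$s^2=s$. Call a word $v$ \emph{light} if $s\in N[v]_NN$, and \emph{heavy}
otherwise. Factors of light words are light. A heavy word is \emph{minimal} if
its proper factors are light. For a word $v$, let $c(v)$ be the number of
occurrences of minimal heavy words in $v$. Let $\lambda(v)$ be the image in $N$
of the longest light suffix of $v$.

Since $\pv A\malce\pv V=\pv V$, the languages recognized by \pv V are closed
under concatenation~\cite{Straubing}. Let $L$ be the language of heavy words.
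If $L_t$ is the language of light words with image $t\in N$, then
$\lambda(v)=t$ if and only if $v\in L_t\cup X^*(XL_t\cap L)$. So some monoid in
\pv V determines $\lambda$. Also, $c(v)$ is the number of prefixes of $v$ in
$X^*(L\setminus(XL\cup LX))$. If $R\in\pv V$ recognizes this language, then
$c(v)$ modulo $p^r$ is determined by an image of $v$ in
$\mathbb Z_{p^r}\wr R\in\pv V$. Fix $r$ with $p^r>|N|$.

Choose words $a$ and $u$ with the same images as $\alpha$ and $\theta$ in $N$
and in these auxiliary monoids. Then $[u]_N=s$, and neither $\lambda(au^n)$ nor
$c(au^n)$ modulo $p^r$ depends on $n$.

Suppose that $u^2$ is heavy. The difference $c(au^2)-c(au)$ counts the
occurrences of minimal heavy words that end in the last copy of $u$. As $u$ is
light, there is at least one, and each of them has the form $bb'$, where $b'$
is a non-empty prefix of that copy. Distinct occurrences have distinct values
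of $[b']_N$: otherwise, the one that ends later would have a heavy proper
prefix. Hence the difference lies between $1$ and $|N|$, a contradiction.
Therefore $s^2\mathrel{\J}s$, so $s$ lies in a subgroup and every $u^n$ is
light.

It follows that, for all large $n$, the longest light suffix of $au^n$ is
$a'u^n$ for one fixed suffix $a'$ of $a$. Thus $[a']_Ns^n=[a']_Ns^{n+1}$. Since
$a'u^n$ is light, $[a']_Ns^n\mathrel{\J}s^n$, and so
$[a']_Ns^n\mathrel{\L}s^n$ by stability. We conclude that $s^n=s^{n+1}$. As $s$
lies in a subgroup, it is idempotent.
\end{proof}

\begin{Thm}\label{second}
A labelling $\ell$ is \pv V-inevitable if and only if it has a chain category
in which every label is \pv V-pointlike and every simple cycle has a rotation
$c_1,\ldots,c_k$ with $c_1\cdots c_kc_1=c_1$.
\end{Thm}
\begin{proof}
Given such a category, we show that each simple cycle closes. If
$(\beta\gamma)^{\omega+1}=(\beta\gamma)^{\omega}$, then the same holds for
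$\gamma\beta$. So we may assume that the cycle is the rotation in the
statement. Let $e_1,\ldots,e_k$ be as in the definition of closing, and take
any lifts $\alpha_j$ of the $c_j$. Then
$\theta_0=\alpha_1e_1\cdots\alpha_ke_k$ lifts $c=c_1\cdots c_k$, and so
$\theta_0^{\omega-1}\alpha_1$ lifts $c^{\omega-1}c_1=c_1$. Using this element
in place of $\alpha_1$ gives the idempotent $\theta=\theta_0^{\omega}$. Hence
Proposition~\ref{suff} applies.

Conversely, let $C$ be given by Proposition~\ref{nec}, and write the labels of
a simple cycle as $y_1f,\ldots,y_kf$ accordingly. Each rotation
$\theta_j=y_j\cdots y_ky_1\cdots y_{j-1}$ fixes some $u_v$, so it is idempotent
by Lemma~\ref{idem}. In particular, the $\theta_j$ are $\J$-equivalent and
$y_1\cdots y_k=\theta_1^k$.

We claim that if a product of $k$ elements has $\theta_1^k$ as a factor, then
one of them has $\theta_1$ as a factor. Indeed, apply equidivisibility to
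\[y_1(y_2\cdots y_k)=(\beta\theta_1)(\theta_1^{k-1}\gamma).\]
Either $\theta_1$ is a factor of $y_1$, or $\theta_1^{k-1}$ is a factor of
$y_2\cdots y_k$, and the claim follows by induction.

Thus $y_j\leq_{\J}\theta_j$ for some $j$. Since $\theta_j\leq_{\R}y_j$,
stability of compact monoids gives $y_j\mathrel{\R}\theta_j$, whence
$\theta_jy_j=y_j$. Applying $f$ shows that the rotation starting at the $j$th
arrow is as required.
\end{proof}

Once the pointlikes are known, the condition in Theorem~\ref{second} is a
finite check. This proves Theorem~\ref{B}, and we end with the consequence
promised in the introduction.

\begin{Cor}
Let \pv K be a decidable extension-closed pseudovariety of groups, and let
\pv H be a pseudovariety of groups with computable kernel. Then
$\ov K\ast\pv H$ is hyperdecidable.
\end{Cor}
\begin{proof}
If \pv K is trivial, use Theorem~\ref{A}. Otherwise \pv K contains $\pv G_p$
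for some prime $p$, and $\pv G_p\ast\ov K=\ov K$. So $\pv V=\ov K\ast\pv H$
satisfies the hypotheses of Theorem~\ref{B}. Its pointlikes are decidable by
Corollary~\ref{null}.
\end{proof}

\end{document}
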